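\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Thrm}{Theorem}
\newtheorem*{ThrmA}{Theorem A}
\newtheorem*{ThrmB}{Theorem B}
\newtheorem*{ThrmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Outline}{Outline}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
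\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tG}{\tilde{\Gamma}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Galois Conjugation and Congruence Rigidity]{Galois Conjugation and Congruence Rigidity for Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isomorphism between two arbitrary lattices in $\PSL(2,\R)$ preserves congruence subgroups if and only if it is a Galois conjugation followed by an inner automorphism. For semi-arithmetic lattices this answers a question of Kucharczyk. If the traces are algebraic, every other isomorphism respects only finitely many congruence subgroups, and their largest index is comparable to the cube of a congruence number. We also give two finite tests for rigidity, with bounds that are optimal up to a constant.
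\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent By Mostow's theorem \cite{Mos}, an isomorphism between cocompact lattices acting on hyperbolic space of dimension at least three comes from an isometry. Lattices in $\PSL(2,\R)$ can be deformed and twisted, so in dimension two the isomorphism has to preserve some further structure. Kucharczyk found such a structure in the congruence subgroups. Following \cite{SW}, call a lattice \emph{semi-arithmetic} if its squared traces are totally real algebraic integers. A \emph{modular embedding} of such a lattice is a holomorphic map from the upper half-plane $\fH$ to $\fH^r$ whose coordinates are equivariant for the $r$ unbounded Galois conjugates of the group.

\begin{Thrm}[{Kucharczyk \cite[Theorem A]{Kuc}}]
Suppose that two semi-arithmetic lattices both virtually admit modular embeddings. An isomorphism between them under which congruence subgroups correspond to congruence subgroups is conjugation by an element of $\PGL(2,\R)$.
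\end{Thrm}

Without modular embeddings this fails, because a nontrivial Galois conjugate of a lattice can be a lattice again. Kucharczyk asks whether, for semi-arithmetic lattices, this is the only way in which it fails \cite[Remark 10.1]{Kuc}. We show that it is, and that no arithmetic hypothesis is needed. We also determine how many congruence subgroups have to be examined.

Call a subgroup $\Gamma\subset\PSL(2,\C)$ \emph{admissible} if it is finitely generated and Zariski-dense. All lattices in $\PSL(2,\R)$ are admissible. Let $\tG$ be the preimage of $\Gamma$ in $\SL(2,\C)$, put
$$A=\Z[\tr^2\gamma\mid\gamma\in\Gamma]\subset\C,\qquad E=\Z[\tG]\subset\Mat(2,\C),$$
and let $k$ be the fraction field of $A$, the \emph{invariant trace field}. For an ideal $\fn$ of finite index in $A$, let $\Gamma(\fn)$ be the image of $\tG\cap(1+\fn E)$ in $\Gamma$. A \emph{congruence subgroup} is a subgroup containing some $\Gamma(\fn)$. For semi-arithmetic lattices this is the notion used in \cite{Kuc}, see Proposition \ref{Comparison}. Objects attached to a group $\Gamma_j$ will carry the index $j$.

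Let $f\colon\Gamma_1\to\Gamma_2$ be an epimorphism of admissible groups. We say that $f$ \emph{respects} a congruence subgroup $\Delta$ of $\Gamma_2$ if $f^{-1}(\Delta)$ is a congruence subgroup of $\Gamma_1$. We call $f$ a \emph{specialisation} if there is a ring homomorphism $\sigma\colon A_1\to A_2$ with
$$\tr^2f(\gamma)=\sigma(\tr^2\gamma)\quad\text{for all }\gamma\in\Gamma_1,$$
and a \emph{Galois conjugation} if moreover $\sigma$ is an isomorphism. The latter means that $f(\gamma)=a\sigma(\gamma)a^{-1}$ for an automorphism $\sigma$ of $\C$ and some $a\in\PGL(2,\C)$. For semi-arithmetic lattices it means that $f$ is one of the conjugate embeddings $i_\sigma\colon\Gamma_1\to\PSL(2,\R)$ of \cite{SW,Kuc} followed by an inner automorphism of $\PGL(2,\R)$. Both reformulations follow from Lemma \ref{Characters}.

\begin{ThrmA}
Let $f\colon\Gamma_1\to\Gamma_2$ be an isomorphism between arbitrary lattices in $\PSL(2,\R)$.
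\begin{enumerate}
\item The maps $f$ and $f^{-1}$ respect all congruence subgroups if and only if $f$ is a Galois conjugation.
\item If both groups have algebraic traces, for instance if they are semi-arithmetic, then $f$ is a Galois conjugation as soon as it respects infinitely many congruence subgroups.
\item If $f$ is a Galois conjugation and at least one of the two groups is semi-arithmetic and virtually admits a modular embedding, then $f$ is conjugation by an element of $\PGL(2,\R)$.
\end{enumerate}
Parts \textup{(i)} and \textup{(ii)} hold for all admissible groups.
\end{ThrmA}

Part (ii) is the limiting case of an index formula, which is our main result. Let $R_f\subseteq A_1\times A_2$ be the ring generated by the pairs $(\tr^2\gamma,\tr^2f(\gamma))$. Define the \emph{congruence ideal} and the \emph{congruence number} of $f$ by
$$\fa_f=\{b\in A_2\mid(0,b)\in R_f\},\qquad c(f)=(A_2:\fa_f).$$
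Thus $\fa_f=0$ precisely when $f$ is a specialisation. If $A_1=A_2=\Z$, then $\fa_f$ is generated by the differences $\tr^2f(\gamma)-\tr^2\gamma$. Let $i(f)$ be the supremum of the indices of the congruence subgroups respected by $f$.

\begin{ThrmB}
Let $\Gamma_1,\Gamma_2$ be admissible groups with algebraic traces. There is a constant $C$, depending only on the two groups, such that every epimorphism $f\colon\Gamma_1\to\Gamma_2$ satisfies
$$C^{-1}c(f)^3\le i(f)\le C\,c(f)^3 .$$
These quantities are infinite if $f$ is a Galois conjugation, and finite otherwise.
\end{ThrmB}

Now fix finite generating sets of the two groups, and let $|f|$ be the largest word length of the image of a generator. Either all small congruence subgroups or a single large one suffice to force rigidity.

\begin{ThrmC}
Let $\Gamma_1,\Gamma_2$ be admissible groups. There is a constant $C$ such that the following holds for every epimorphism $f\colon\Gamma_1\to\Gamma_2$.
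\begin{enumerate}
\item If $f$ respects all congruence subgroups of index at most $C|f|$, then $f$ is a specialisation and respects all congruence subgroups.
\item If both groups have algebraic traces and $f$ respects one congruence subgroup of index at least $\exp(C|f|)$, then $f$ is a Galois conjugation.
\end{enumerate}
In neither part can $C|f|$ be replaced by $o(|f|)$, even for automorphisms of an arithmetic lattice.
\end{ThrmC}

Apart from \cite{Kuc}, the closest earlier result known to us is in the work of Khare and Prasad \cite{KP}, with a proof that they attribute to Serre: a nontrivial endomorphism of a finite index subgroup of $\SL(2,\Z)$ which descends to $\SL(2,\F_p)$ for infinitely many $p$ is a conjugation. They note that the method extends to other arithmetic Fuchsian groups, and a similar observation is made in \cite[section 9]{Kuc}. From both papers we take the idea of reading off traces in finite simple quotients. The qualitative statement A(ii) can also be derived from strong approximation for products of groups, as treated by Pink \cite{Pin2}. That theorem by itself does not control the dependence on $f$, and it does not cover transcendental traces. We apply strong approximation only to the two fixed groups.

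Our use of Goursat's lemma is modelled on the study of pairs of Galois representations by Serre \cite{Ser} and Ribet \cite{Rib}; see \cite{Lom} for explicit bounds in that setting. The idea of making a Lie ring a module over a ring of traces appears in \cite{Pin1}. The search for a small prime in section \ref{SecSmall} is in the spirit of quantitative residual finiteness \cite{BM}.

\begin{Outline}
Section \ref{SecTraces} collects facts on traces and compares the definitions of congruence subgroups. Sections \ref{SecReductions} and \ref{SecSmall} deal with arbitrary admissible groups and prove Theorem C(i). Section \ref{SecCompletions} expresses $i(f)$ as an index in a profinite group, and sections \ref{SecGood} and \ref{SecBad} compute the contributions of the good and the bad primes. The theorems are deduced in section \ref{SecRigidity}. Section \ref{SecExamples} proves the optimality statements and revisits an example from \cite{Kuc}, and section \ref{SecRemarks} discusses the hypotheses.
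\end{Outline}

Throughout, the constants implied by $O(\cdot)$ and by the word ``bounded'' may depend on the groups and their generating sets, but never on $f$.

\section{Traces and Congruence Subgroups}\label{SecTraces}

\noindent On $\PGL(2)$ over any ring we write $\tr^2$ for $(\tr)^2/\det$. It equals $1+\tr\Ad$, where $\Ad$ is the action by conjugation on matrices of trace zero. The first lemma is a well-known variant of \cite[Proposition 1.5.2]{CS}.

\begin{Lemma}\label{Characters}
Let $\varrho_1,\varrho_2\colon G\to\PSL(2,\C)$ be homomorphisms with the same squared traces, and let $\varrho_1(G)$ be Zariski-dense. Then $\varrho_2=a\varrho_1a^{-1}$ for a unique $a\in\PGL(2,\C)$. If both images lie in $\PSL(2,\R)$, then $a\in\PGL(2,\R)$.
\end{Lemma}
\begin{proof}
The representation $\Ad\varrho_1$ is irreducible and has the same character as $\Ad\varrho_2$, so they are isomorphic. By density an intertwining map normalises $\Ad\PSL(2,\C)$. It therefore induces an algebraic automorphism of $\PSL(2,\C)$, and these are inner. Density also gives uniqueness, and in the real case uniqueness gives $a=\bar a$.
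\end{proof}

Let $\Gamma$ be admissible and put $T=\Z[\tr g\mid g\in\tG]$. Since $g+g^{-1}=\tr g$, we have $A\subseteq T\subseteq E$.

\begin{Lemma}\label{FiniteGeneration}
For each $r$ there are words $w_1,\ldots,w_s$ in $r$ letters such that, for every word $w$, the function $\tr^2w$ on $\SL(2,\C)^r$ is an integer polynomial in the $\tr^2w_i$. In particular the ring $A$ is finitely generated. Moreover $T$ and $E$ are finite $A$-modules.
\end{Lemma}
\begin{proof}
It is classical that the ring generated by the functions $\tr w$ is generated by the traces of the products of distinct letters in increasing order \cite[section 3.5]{MR}. This ring is integral, hence finite, over the subring generated by the $\tr^2w$. That subring is finitely generated by the Artin--Tate lemma. Finally, the identities
$$g^{-1}=\tr g-g,\qquad gh+hg=(\tr g)h+(\tr h)g-\tr(gh^{-1})$$
show that $E$ is spanned over $T$ by the ordered products of distinct generators.
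\end{proof}

We recall two standard properties of $k$, compare \cite[chapter 3]{MR}. It does not change on passing to a subgroup of finite index, and it contains the traces of all lifts of elements of the group $\Gamma^{(2)}$ generated by squares. Indeed, suppose that an automorphism of $\C$ fixes the squared traces of a normal subgroup of finite index. By Lemma \ref{Characters} it acts on this subgroup as a conjugation. The subgroup has trivial centraliser, so the automorphism acts as the same conjugation on $\Gamma$, and also on $\tG$ up to a character $\Gamma\to\{\pm1\}$. Both properties follow.

Consequently the $k$-span $B$ of the preimage of $\Gamma^{(2)}$ is a quaternion algebra over $k$ normalised by $\tG$. The group $\Gamma^\circ=\tG\cap B$ is normal and of finite index in $\tG$.

Suppose now that the traces are algebraic. Then $k$ is a number field, and the integral closure $\fo$ of $A$ in $k$ is a ring of $S$-integers for a finite set $S$. The index $(\fo:A)$ is finite, and every nonzero ideal of $A$ has finite index. In particular, \emph{every specialisation of a group with algebraic traces is a Galois conjugation.} The $\fo$-span $\OO$ of $\Gamma^\circ$ is an $\fo$-order in $B$ normalised by $\tG$.

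\begin{Proposition}\label{Comparison}
If $\Gamma$ has algebraic traces, then its congruence subgroups are the subgroups that contain the image of $\Gamma^\circ\cap(1+n\OO)$ for some integer $n\ge1$.
\end{Proposition}
\begin{proof}
The ideals $nA$ are cofinal among the ideals of finite index. Both $\OO$ and $E\cap B$ are finite $A$-modules spanning $B$ over $\Q$, so each contains a nonzero integer multiple of the other. It thus suffices to find $n$ with $\tG\cap(1+nE)\subseteq\Gamma^\circ$.

Let $g\in\tG\smallsetminus\Gamma^\circ$. Then $1\notin Bg$, so the class of $1$ in the finitely generated torsion-free $A$-module $E/(E\cap Bg)$ is nonzero. By Krull's intersection theorem some integer $n\ge1$ does not divide it. Then $1+nE$ misses the coset $\Gamma^\circ g$. There are only finitely many cosets, so one $n$ serves for all of them.
\end{proof}

Any two $\fo$-orders in $B$ are commensurable, so for semi-arithmetic lattices we recover the definition of \cite{Kuc}.

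\section{Reductions and Specialisations}\label{SecReductions}

\noindent Let $\Gamma$ be admissible and let $\Omega$ be an algebraically closed field. An \emph{$\Omega$-point} of $\Gamma$ is a ring homomorphism $\pi\colon E\to\Mat(2,\Omega)$ with $\pi(\tG)\subseteq\SL(2,\Omega)$. Then $\pi(\tr g)=\pi(g)+\pi(g)^{-1}$ is the scalar $\tr\pi(g)$. Hence $\pi$ restricts to a homomorphism $A\to\Omega$, and it induces $\bar\pi\colon\Gamma\to\PGL(2,\Omega)$ with $\tr^2\bar\pi(\gamma)=\pi(\tr^2\gamma)$. If $\Omega=\Fbar_p$, then $\ker\bar\pi$ contains $\Gamma(A\cap\ker\pi)$ and is a congruence subgroup.

\begin{Lemma}\label{Points}
\textup{(i)} If the image of a ring homomorphism $\pi\colon E\to\Mat(n,\Omega)$ spans $\Mat(n,\Omega)$, then either $n=1$ or $\pi$ is an $\Omega$-point.

\textup{(ii)} Every ring homomorphism $A\to\Omega$ extends to an $\Omega$-point.
\end{Lemma}
\begin{proof}
(i) The multilinear standard identity of degree four holds in $E\subset\Mat(2,\C)$, so it holds in $\Mat(n,\Omega)$. This forces $n\le2$. Let $n=2$. The central subring $T$ acts by scalars, and $\pi(g)^2-\pi(\tr g)\pi(g)+1=0$ for $g\in\tG$. So $\det\pi(g)=1$ whenever $\pi(g)$ is not scalar. The non-scalar elements generate $\pi(\tG)$.

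(ii) Since $E$ is a finite faithful $A$-module, $E\otimes_A\Omega$ is a nonzero algebra of finite dimension. It has a quotient $\Mat(n,\Omega)$, to which (i) applies. If $n=1$ we obtain $\chi\colon E\to\Omega$, and we take $\pi(x)=\operatorname{diag}(\chi(x),\chi(\bar x))$, where $\bar x=\tr x-x$ is the adjugate.
\end{proof}

\begin{Proposition}\label{SpecialisationRespects}
A specialisation $f\colon\Gamma_1\to\Gamma_2$ respects all congruence subgroups.
\end{Proposition}
\begin{proof}
Extend $\sigma\colon A_1\to A_2\subset\C$ to a $\C$-point $\pi$ of $\Gamma_1$. By Lemma \ref{Characters} we may conjugate $\pi$ so that $\bar\pi=f$. Then $\pi(E_1)\subseteq E_2$, so $f$ maps $\Gamma_1(\sigma^{-1}\fn)$ into $\Gamma_2(\fn)$ for every $\fn$.
\end{proof}

A homomorphism $\varrho\colon\Gamma\to\PGL(2,\Fbar_p)$ has finite image. We call it \emph{large} if the image is conjugate to $\PSL(2,q)$ or $\PGL(2,q)$ for a power $q\ge7$ of $p$. We use the following classical facts, see \cite[II.8.27]{Hup} and \cite[section 3.3]{Wil}. By Dickson's classification, if $\varrho$ is not large then its image is metabelian or has order at most $120$. For $q\ge7$ the groups $\PSL(2,q)$ are simple and pairwise non-isomorphic, and every nontrivial normal subgroup of $\PGL(2,q)$ contains $\PSL(2,q)$. The automorphisms of both groups are generated by the Frobenius map and by conjugations in $\PGL(2,q)$.

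\begin{Lemma}\label{MostAreLarge}
There is a nonzero $a\in A$ such that $\bar\pi$ is large for every prime $p$ and every $\Fbar_p$-point $\pi$ with $\pi(a)\ne0$.
\end{Lemma}
\begin{proof}
By the Tits alternative $\Gamma$ contains a free group with basis $x_1,\ldots,x_4$. Let $m=120!$ and $\gamma=[[x_1^m,x_2^m],[x_3^m,x_4^m]]\ne1$. If $\bar\pi$ is not large, then $\bar\pi(\gamma)=1$. By Burnside's theorem $\Ad\Gamma$ spans $\End\fsl(2,\C)$, so $a=\tr^2(\gamma\delta)-\tr^2\delta$ is nonzero for some $\delta\in\Gamma$. This $a$ has the required property.
\end{proof}

\begin{Proposition}\label{LargeQuotients}
Let $\varrho\colon\Gamma\to\PGL(2,\Fbar_p)$ be large, and assume that $\varrho(\Gamma(\fn))$ is solvable for some $\fn$. Then $\tr^2\gamma\mapsto\tr^2\varrho(\gamma)$ extends to a ring homomorphism $A\to\Fbar_p$.
\end{Proposition}
\begin{proof}
Modulo its nilpotent radical, the finite ring $E/\fn E$ is a product of matrix rings over finite fields. By Lemma \ref{Points} the noncommutative factors give points $\pi_1,\ldots,\pi_m$. Let $J$ be the intersection of the groups $\ker\bar\pi_j$, with $J=\Gamma$ if $m=0$. Lifts of elements of $J$ are central modulo the radical, so $J/\Gamma(\fn)$ is solvable. Therefore $\varrho(J)$ is a solvable normal subgroup of $\varrho(\Gamma)$, and hence trivial. In particular $m\ge1$.

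If all groups $\varrho(\ker\bar\pi_j)$ were nontrivial, they would all contain the perfect group $\PSL(2,q)$. So would their iterated commutator, which lies in $\varrho(J)$. Thus $\varrho$ factors through some $\bar\pi_j$. Then $\bar\pi_j$ is large, and the proper quotients of its image have order at most two. So $\bar\pi_j(\Gamma)\to\varrho(\Gamma)$ is an isomorphism. By the facts recalled above the two characteristics agree, and $\tr^2\varrho(\gamma)$ is obtained from $\pi_j(\tr^2\gamma)$ by a fixed power of Frobenius.
\end{proof}

\section{Congruence Subgroups of Small Index}\label{SecSmall}

\noindent Let $f\colon\Gamma_1\to\Gamma_2$ be an epimorphism of admissible groups. Fix generators $t_1,\ldots,t_m$ of the ring $T_2$. An element of $T_2$ has \emph{size at most $n$} if it is an integer polynomial in the $t_i$ of degree at most $n$ whose coefficients have absolute sum at most $2^n$.

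\begin{Lemma}\label{SmallElement}
If $\fa_f\ne0$, then $\fa_f$ contains a nonzero element of size $O(|f|)$.
\end{Lemma}
\begin{proof}
Choose a finite set spanning $E_2$ over $T_2$. Left multiplication by a generator of $\tG_2$ or its inverse is then described by a matrix over $T_2$. A product of $n$ of these fixed matrices has entries of size $O(n)$. So the trace of a word of length $n$ has size $O(n)$.

Evaluating the words of Lemma \ref{FiniteGeneration} at the generators of $\Gamma_1$ gives elements $\gamma_1,\ldots,\gamma_s$. Define $\psi_j\colon\Z[x_1,\ldots,x_s]\to A_j$ by $\psi_1(x_i)=\tr^2\gamma_i$ and $\psi_2(x_i)=\tr^2f(\gamma_i)$. Then $R_f$ is the image of $(\psi_1,\psi_2)$, so $\fa_f=\psi_2(\ker\psi_1)$. The ideal $\ker\psi_1$ has a finite generating set independent of $f$. The images of these generators under $\psi_2$ have size $O(|f|)$, and one of them is nonzero.
\end{proof}

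Fix a transcendence basis $y=(y_1,\ldots,y_d)$ of the fraction field $F$ of $T_2$, with $y_i\in T_2$. We allow $d=0$.

\begin{Lemma}\label{SmallPrime}
Let $0\ne b\in T_2$ have size at most $n$, where $n\ge1$.
\begin{enumerate}
\item The ideal $bT_2$ contains a nonzero $\beta\in\Z[y]$ of degree $O(n)$ whose coefficients are at most $2^{O(n)}$ in absolute value.
\item There are a prime $p=O(n)$ and a homomorphism $\varphi\colon T_2\to\F_p$ with $\varphi(b)\ne0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) In a fixed basis of $F$ over $\Q(y)$, the matrices of multiplication by the $t_i$ have a common denominator $h\in\Z[y]$. The matrix of $h^nb$ has entries in $\Z[y]$ of degree $O(n)$ with coefficients at most $2^{O(n)}$. Let $\beta$ be its determinant. It is nonzero, and it lies in $bT_2$ by the Cayley--Hamilton theorem.

(ii) Let $k_0$ be the algebraic closure of $\Q$ in $F$, and let $T'$ be the ring generated by $T_2$, $h^{-1}$ and the integers of $k_0$. Over the integers of $k_0$, the scheme $\operatorname{Spec}T'$ has geometrically integral generic fibre of dimension $d$. So almost all its fibres have this property. Let $\mathcal{P}$ be the set of rational primes that are norms of primes of $k_0$. By the Lang--Weil estimate \cite{LW}, there are at least $p^d/2$ homomorphisms $T'\to\F_p$ for every large $p\in\mathcal{P}$. Each $ht_i$ is integral over $\Z[y]$, so only boundedly many of them take given values on $y$. Hence at least $\varepsilon p^d$ points of $\F_p^d$ have the form $\varphi(y)$ with $\varphi\colon T_2\to\F_p$, where $\varepsilon>0$ is fixed.

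By the prime ideal theorem, the sum of $\log p$ over the $p\in\mathcal{P}$ with $x<p\le2x$ exceeds a fixed positive multiple of $x$ for large $x$. Take $x=C'n$ with a large constant $C'$. Then one of these primes does not divide all coefficients of $\beta$. For that prime, $\beta$ has at most $(\deg\beta)p^{d-1}<\varepsilon p^d$ zeros in $\F_p^d$. So $\varphi(\beta)\ne0$ for some $\varphi$, and then $\varphi(b)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{C(i)}]
Suppose that $\fa_f\ne0$. Choose $b\in\fa_f$ as in Lemma \ref{SmallElement} and $a\in A_2$ as in Lemma \ref{MostAreLarge}. Lemma \ref{SmallPrime} gives $p=O(|f|)$ and $\varphi\colon A_2\to\F_p$ with $\varphi(ab)\ne0$. Extend $\varphi$ to an $\Fbar_p$-point $\pi$ of $\Gamma_2$. After conjugation, $\bar\pi(\Gamma_2)$ is $\PSL(2,q)$ or $\PGL(2,q)$ with $q\ge7$. Its squared traces generate $\F_q$ and lie in $\F_p$, so $q=p$.

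The stabiliser $\Delta\subset\Gamma_2$ of a point of $\mathbb{P}^1(\F_p)$ is a congruence subgroup of index $p+1$ with normal core $\ker\bar\pi$. If $f$ respected $\Delta$, then $\bar\pi\circ f$ would kill some $\Gamma_1(\fn)$. Proposition \ref{LargeQuotients} would give $\psi\colon A_1\to\Fbar_p$ with $\psi(x_1)=\varphi(x_2)$ for all $(x_1,x_2)\in R_f$. This is false for $(0,b)$.

So if $f$ respects all congruence subgroups of index at most $C|f|$, with $C$ large enough, then $f$ is a specialisation. Now apply Proposition \ref{SpecialisationRespects}.
\end{proof}

\section{Congruence Completions}\label{SecCompletions}

\noindent In sections \ref{SecCompletions} to \ref{SecBad} the admissible groups $\Gamma_1,\Gamma_2$ have algebraic traces, and $f\colon\Gamma_1\to\Gamma_2$ is an epimorphism with $\fa_f\ne0$. We put $\fa=\fa_f\fo_2$.

Let $K_j$ be the completion of $\tG_j$ with respect to the normal subgroups $\Gamma_j^\circ\cap(1+n\OO_j)$. By Proposition \ref{Comparison}, congruence subgroups of $\Gamma_j$ correspond to open subgroups of $K_j$ containing $-1$. Let $V_j$ be the set of elements of trace zero in $\OO_j$, and denote profinite completions of $\fo_j$-modules by a hat. Conjugation extends to a continuous action of $K_j$ on $\widehat\OO_j$ and $\widehat V_j$. So $\tr^2=1+\tr\Ad$ extends to a continuous map $K_j\to\widehat\fo_j$. The closure of $\Gamma_j^\circ$ in $K_j$ is the same as its closure in the group $\widehat\OO_j^1$ of elements of reduced norm one. It is open in $\widehat\OO_j^1$ by the following case of strong approximation.

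\begin{Theorem}[Weisfeiler \cite{Wei}; see also \cite{Nor,Pin2}]
Let $B$ be a quaternion algebra over a number field $k$, and let $G\subset B^1$ be a finitely generated Zariski-dense subgroup whose squared traces generate $k$. Then the closure of $G$ is open in the restricted product of the groups $B_v^1$ over the finite places $v$ at which $G$ is bounded.
\end{Theorem}

We fix an integer $M$, independent of $f$, with the following properties.
\begin{itemize}
\item[(M1)] $M$ is a square and is divisible by $30$.
\item[(M2)] The group $U_j=\widehat\OO_j^1\cap(1+M\widehat\OO_j)$ lies in the closure of $\Gamma_j^\circ$, for $j=1,2$.
\item[(M3)] Every prime $\fp\nmid M$ of $\fo_j$ is unramified over $\Q$, and $\OO_{j,\fp}\simeq\Mat(2,\fo_{j,\fp})$.
\item[(M4)] The $\fo_2$-span of $\Ad\Gamma_2$ contains $M\End_{\fo_2}(V_2)$.
\item[(M5)] $K_1/U_1$ has no composition factor $\PSL(2,q)$ with $q$ prime to $M$.
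\end{itemize}
The first four hold for every sufficiently divisible square; (M4) follows from Burnside's theorem. To obtain (M5), multiply such a square by $(K_1:U_1)^2$. The old composition factors then have order dividing $M$, and the new nonabelian ones are groups $\PSL(2,\fo_1/\fq)$ with $\fq\mid M$. We have a decomposition into closed normal subgroups of $K_j$,
\begin{equation}\label{Decomposition}
U_j=\prod_{p\mid M}P_{j,p}\times\prod_{\fp\nmid M}G_\fp,\qquad G_\fp\simeq\SL(2,\fo_{j,\fp}),
\end{equation}
where $P_{j,p}$, the component above $p$, is a pro-$p$ group.

Let $D$ be the closure in $K_1\times K_2$ of
$$\Lambda=\{(g_1,g_2)\in\tG_1\times\tG_2\mid f(\pm g_1)=\pm g_2\}.$$
It projects onto both factors and has a bounded number of topological generators. Put
$$N=\{g\in K_2\mid(1,g)\in D\},\qquad Q=K_2/N.$$
By Goursat's lemma there is a continuous epimorphism $K_1\to Q$ such that $D$ is the fibre product of $K_1$ and $K_2$ over $Q$.

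\begin{Lemma}\label{IndexIsGoursat}
We have $i(f)=(K_2:N)$.
\end{Lemma}
\begin{proof}
Let a congruence subgroup $\Delta$ of $\Gamma_2$ correspond to $U\subseteq K_2$. We show that $f$ respects $\Delta$ if and only if $N\subseteq U$. If $N\subseteq U$, the preimage of $U/N$ in $K_1$ is an open subgroup that cuts out $f^{-1}(\Delta)$. Conversely, let $f^{-1}(\Delta)$ correspond to $U'\subseteq K_1$. The open and closed sets $U'\times K_2$ and $K_1\times U$ have the same intersection with $\Lambda$, hence with $D$. So $N\subseteq U$.
\end{proof}

\begin{Lemma}\label{NIsSmall}
Every $g\in N$ satisfies $M(\Ad g-1)\widehat V_2\subseteq\fa\widehat V_2$.
\end{Lemma}
\begin{proof}
The ring $R_f$ projects onto $A_1$ and contains $0\times\fa_f$. So it has finite index in $\fo_1\times\fo_2$ and contains $n(\fo_1\times\fo_2)$ for some $n\ge1$. Modulo $n$, the map $(\tr^2,\tr^2)$ is locally constant on $K_1\times K_2$, so its values on $D$ lie in the image of $R_f$. Given $h\in K_2$, choose $(h_1,h)\in D$. Then also $(h_1,gh)\in D$. Subtracting the values at these two elements, and using $n\in\fa_f$, we get
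$$\tr\bigl((\Ad g-1)\Ad h\bigr)=\tr^2(gh)-\tr^2h\in\fa\widehat\fo_2 .$$
The claim follows from (M4), because the trace pairing on $\End(V_2)$ is perfect.
\end{proof}

\section{The Good Primes}\label{SecGood}

\noindent At the primes not dividing $M$ we need an exact result, because a loss at each of them would add up to an unbounded one. Let $p\ge7$, and let $W$ be the ring of integers of the unramified extension of $\Q_p$ with residue field $\F_q$. Put $W_n=W/p^n$ and $G=\SL(2,W)$. Let $G(n)$ be the kernel of reduction modulo $p^n$, with $G(0)=G$ and $G(\infty)=1$. The next two lemmas are classical (see \cite{Kli} for the first), and we include their proofs for convenience.

\begin{Lemma}\label{NormalSubgroups}
Every closed normal subgroup $H$ of $G$ is $G(n)$ or $\pm G(n)$ for some $0\le n\le\infty$.
\end{Lemma}
\begin{proof}
For $i\ge1$ the layer $G(i)/G(i+1)\simeq\fsl(2,q)$ is an irreducible $\F_p[G]$-module, and taking $p$-th powers maps it onto the next layer. So $H$ contains $G(i)$ as soon as it meets $G(i)\smallsetminus G(i+1)$. Let $n$ be maximal with $H\subseteq\pm G(n)$; we may assume it is finite. If $n\ge1$, the square of some element of $H$ lies in $G(n)\smallsetminus G(n+1)$. If $n=0$, then $H$ maps onto $\SL(2,q)$ and $[H,G(1)]\not\subseteq G(2)$, so $H=G$.
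\end{proof}

\begin{Lemma}\label{Automorphisms}
For $1\le n<\infty$, every automorphism $\theta$ of $\PSL(2,W_n)$ is a ring automorphism followed by a conjugation in $\PGL(2,W_n)$. The centraliser of $\PSL(2,W_n)$ in $\PGL(2,W_n)$ is trivial.
\end{Lemma}
\begin{proof}
An elementary matrix is not conjugate to its negative, as their traces differ. So an element of the centraliser commutes with all elementary matrices and is scalar.

The first claim is known for $n=1$. For $n\ge2$ the image of $G(n-1)$ is the only minimal normal subgroup, so $\theta$ descends to level $n-1$. Ring automorphisms and conjugations lift to level $n$. By induction we may therefore assume that
$$\theta(\pm g)=\pm(1+p^{n-1}z(g))g$$
for a cocycle $z\colon\SL(2,W_n)\to\fsl(2,q)$. Put
$$w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t_\zeta=\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
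The group generated by $w$ and the $t_\zeta$ with $\zeta^{q-1}=1$ has order prime to $p$. After a conjugation, which changes $z$ by a coboundary, $z$ vanishes on this group. Then $z(t_\zeta gt_\zeta^{-1})=\Ad(t_\zeta)z(g)$ for all $g$.

Take $\zeta\in(\Z/p^n)^\times$ of order $p-1$ and a positive integer $m\equiv\zeta^2\bmod p^n$. For $u=u(x)$ we have $t_\zeta ut_\zeta^{-1}=u^m$, so
$$\Ad(t_\zeta)z(u)=\sum_{i=0}^{m-1}\Ad(u^i)z(u).$$
The lower left entry of $z(u)$ is multiplied by $\zeta^{-2}$ on the left and by $\zeta^2$ on the right. It vanishes, since $\zeta^4\ne1$ in $\F_p$. The diagonal entries are then multiplied by $1$ and by $\zeta^2$, so they vanish too. The upper right entry is an additive function of $x$. It commutes with multiplication by the squares of the $(q-1)$-st roots of unity, so it is a linear function of $x\bmod p$.

Thus $\theta(u(x))=u(\lambda x)$ for a constant $\lambda\equiv1\bmod p$. The element $wu(1)$ has order three in $\PSL(2,W_n)$, hence so does $g=wu(\lambda)$. Since $g^3=(\lambda^2-1)g-\lambda$, this gives $\lambda=1$. So $\theta$ fixes the generators $w$ and $u(x)$.
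\end{proof}

Write $D^\circ=D\cap(U_1\times U_2)$.

\begin{Proposition}\label{GoodPrimes}
Let $\fp\nmid M$ be a prime of $\fo_2$, and let $v$ be its exponent in $\fa$.
\begin{enumerate}
\item $N$ contains $G_\fp(v)$.
\item There is a continuous character $\chi_\fp\colon D^\circ\to\{\pm1\}$ such that every $g\in N\cap U_2$ satisfies $g\equiv\chi_\fp(1,g)\bmod\fp^v$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{NormalSubgroups}, $N\cap G_\fp$ is $G_\fp(n)$ or $\pm G_\fp(n)$ for some $n\le\infty$. Lemma \ref{NIsSmall} shows that
\begin{equation}\label{PlusMinus}
g\equiv\pm1\bmod\fp^v\quad\text{for all }g\in N\cap U_2 .
\end{equation}
In particular $n\ge v$. If $n=0$ there is nothing to prove, so let $n\ge1$.

Let $X$ be the image of $G_\fp$ in $Q$. For finite $i$ with $1\le i\le n$, let $X(i)$ be the image of $\pm G_\fp(i)$, so that $X/X(i)=\PSL(2,\fo_2/\fp^i)$. For a prime $\fq\nmid M$ of $\fo_1$, let $X_\fq$ be the image of $G_\fq$ under $K_1\to Q$, and let $Q'$ be the image of $\prod_\fq G_\fq$. All these groups are closed and normal in $Q$. Every proper closed normal subgroup of $X$ lies in $X(1)$.

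We claim that $X=X_\fq$ for some $\fq$. By (M5) and \eqref{Decomposition}, no finite quotient of $Q/Q'$ has $X/X(1)$ as a composition factor. Hence $X\subseteq Q'$. If no $X_\fq$ contained $X$, then $[X,X_\fq]\subseteq X\cap X_\fq\subseteq X(1)$ for all $\fq$. Then $Q'$ would centralise $X/X(1)$, which is impossible because that group is nonabelian. So $X\subseteq X_\fq$ for some $\fq$. The proper closed normal subgroups of $X_\fq$ are prosolvable and $X$ is not, so $X=X_\fq$.

It follows that $X/X(i)$ is a finite quotient of $G_\fq$ with trivial centre. By Lemma \ref{NormalSubgroups} it equals $\PSL(2,\fo_1/\fq^{i'})$ for some $i'$. Comparing simple quotients shows that $\fp$ and $\fq$ have the same norm, and comparing orders gives $i'=i$. We obtain an isomorphism
$$\theta\colon\PSL(2,\fo_1/\fq^i)\longrightarrow\PSL(2,\fo_2/\fp^i)$$
which carries conjugation by $g_1$ to conjugation by $g_2$ for every $(g_1,g_2)\in D$. By Lemma \ref{Automorphisms}, $\theta$ is a ring isomorphism $\alpha$ followed by a conjugation. In particular it extends to $\PGL(2)$ and lifts to $\SL(2)$. Now $g_1$ and $g_2$ act on the matrix rings $\OO_1/\fq^i\OO_1$ and $\OO_2/\fp^i\OO_2$ through elements of $\PGL(2)$. By the last part of Lemma \ref{Automorphisms}, $\theta$ maps the first of these elements to the second. Therefore
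$$\alpha(\tr^2\gamma\bmod\fq^i)=\tr^2f(\gamma)\bmod\fp^i\quad\text{for all }\gamma\in\Gamma_1 .$$
So $\alpha(x_1)\equiv x_2$ for all $(x_1,x_2)\in R_f$, and $\fa_f\subseteq\fp^i$. This holds for all finite $i\le n$. Hence $n=v$, which proves (i).

For (ii) take $i=1$, and let $\tilde\theta$ be the lift of $\theta$ to $\SL(2)$. For $(g_1,g_2)\in D^\circ$, the matrices $g_2\bmod\fp$ and $\tilde\theta(g_1\bmod\fq)$ differ by a sign $\chi_\fp(g_1,g_2)$, and this sign is a continuous character. Setting $g_1=1$ identifies the sign in \eqref{PlusMinus}.
\end{proof}

\section{The Bad Primes}\label{SecBad}

\noindent At the finitely many primes $p\mid M$ a bounded loss is harmless. Fix such a prime. In this section $\fo_j$, $\OO_j$, $V_j$ and $\fa$ denote $p$-adic completions, and $P_j=P_{j,p}$.

For an open ideal $\fb\subseteq p^2\fo_j$, the exponential series maps $\fb V_j$ bijectively onto the group $\OO_j^1\cap(1+\fb\OO_j)$. Both this map and its inverse preserve congruences modulo ideals of $\fo_j$. Thus $P_j=\exp(MV_j)$, and
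\begin{equation}\label{CubeIndex}
\bigl(\exp(\fb V_j):\exp(\fb'V_j)\bigr)=(\fb:\fb')^3\quad\text{for open ideals }\fb'\subseteq\fb\subseteq p^2\fo_j .
\end{equation}
Let $H=D\cap(P_1\times P_2)$, a closed normal subgroup of $D$.

\begin{Lemma}\label{Separation}
Let $m=2(K_1:U_1)$. Then $g^m\in\pr_2H$ for every $g\in P_2$.
\end{Lemma}
\begin{proof}
The group $D\cap(K_1\times P_2)$ is normal in $D$ and projects onto $P_2$. Its quotient $Y$ by $H$ is a closed normal subgroup of $K_1/P_1$, and $Y$ maps onto the pro-$p$ group $P_2/\pr_2H$. It suffices to show that every pro-$p$ quotient of $Y_0=Y\cap(U_1/P_1)$ has exponent at most two.

The kernel of $U_1/P_1\to\prod_{\fq\nmid M}\SL(2,\fo_1/\fq)$ is a product of pro-$\ell$ groups with $\ell\ne p$. So we may replace $Y_0$ by its image in this product, which is closed and normal. The image contains every factor to which it projects non-centrally, as one sees by taking commutators with that factor. These factors are perfect, so they vanish in any pro-$p$ quotient. Modulo their product the image has exponent at most two.
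\end{proof}

\begin{Lemma}\label{LieRing}
There is a Lie subalgebra $L\subseteq V_1\times V_2$ over $\Z_p$, stable under $\Ad\Lambda$, such that $\exp L\subseteq D$ and $\pr_2L\supseteq p^\mu V_2$, where $\mu$ is bounded.
\end{Lemma}
\begin{proof}
The group $P_1\times P_2$ is a closed subgroup of the congruence subgroup of level $p^2$ in some $\GL(n,\Z_p)$. It is therefore a torsion-free pro-$p$ group of finite rank, and $H$ has bounded rank. A pro-$p$ group of rank $r$ has a powerful open characteristic subgroup whose index is bounded in terms of $p$ and $r$ \cite[Theorem 3.10]{DDMS}. Let $H_0$ be such a subgroup of $H$. It is torsion-free, hence uniform \cite[Theorem 4.5]{DDMS}. So for $x,y\in\log H_0$ the elements
$$\bigl(\exp(p^ix)\exp(p^iy)\bigr)^{1/p^i}\quad\text{and}\quad\bigl[\exp(p^ix),\exp(p^iy)\bigr]^{1/p^{2i}}$$
lie in $H_0$ \cite[chapter 4]{DDMS}. They converge to $\exp(x+y)$ and $\exp[x,y]$, so $L=\log H_0$ is a Lie algebra over $\Z_p$. It is stable under $\Ad\Lambda$ because $H_0$ is normal in $D$. By Lemma \ref{Separation}, $\pr_2L$ contains $m(H:H_0)MV_2$.
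\end{proof}

\begin{Proposition}\label{BadPrimes}
There is an integer $\nu$, independent of $f$, with the following properties.
\begin{enumerate}
\item $N\cap P_2$ contains $\exp(p^\nu\fa V_2)$.
\item If $\exp x$, with $x\in MV_2$, is the component at $p$ of an element of $N\cap U_2$, then $p^\nu x\in\fa V_2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) For $u,v,w\in V_1\times V_2$ put $\delta(u,v,w)=4\tr(u[v,w])\in\fo_1\times\fo_2$. This is an alternating trilinear form, and
\begin{equation}\label{Casimir}
\ad u\circ\ad[v,w]+\ad v\circ\ad[w,u]+\ad w\circ\ad[u,v]=\delta(u,v,w)\cdot\mathrm{id}.
\end{equation}
Indeed, both sides are alternating and trilinear, so it suffices to extend scalars and insert the standard basis $\mathsf{h},\mathsf{e},\mathsf{f}$ of $\fsl(2)$. Then both sides are multiplication by $8$.

Let $I$ be the $\Z_p$-span of the $\delta(u,v,w)$ with $u,v,w\in L$. By \eqref{Casimir}, $IL\subseteq L$. Since each $V_j$ has rank three, every $(\fo_1\times\fo_2)$-linear endomorphism $Z$ of $V_1\times V_2$ satisfies
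$$\delta(Zu,v,w)+\delta(u,Zv,w)+\delta(u,v,Zw)=(\tr Z)\,\delta(u,v,w).$$
Taking $Z\in\Ad\Lambda$ shows that $I$ is stable under multiplication by the pairs $(\tr^2\gamma-1,\tr^2f(\gamma)-1)$. So $R_fI\subseteq I$. In particular $(0,b)IL\subseteq L$ for every $b\in\fa_f$, that is,
$$0\times b\,(\pr_2I)(\pr_2L)\subseteq L .$$
The values of $\delta$ on $V_2$ span an open ideal $\mathfrak{d}$ of $\fo_2$ that does not depend on $f$. By Lemma \ref{LieRing}, $\pr_2I\supseteq p^{3\mu}\mathfrak{d}$. Hence $L$ contains $0\times p^{4\mu}\mathfrak{d}\fa V_2$. Now apply $\exp$.

(ii) We have $\Ad(\exp x)-1=\ad x\circ\sum_{i\ge0}(\ad x)^i/(i+1)!$. The sum is congruent to $1$ modulo $p$, so it is invertible on $V_2$. Lemma \ref{NIsSmall} therefore gives $M\ad x\in\fa\End(V_2)$. Since $\ad\colon V_2\to\End(V_2)$ is injective, there is a fixed $\fo_2$-linear map in the opposite direction whose composition with $\ad$ is a power of $p$. Applying this map proves the claim.
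\end{proof}

\section{Congruence Rigidity}\label{SecRigidity}

\begin{proof}[Proof of Theorem \textup{B}]
The ideal $\fa_f$ vanishes precisely when $f$ is a Galois conjugation. In that case $c(f)=\infty$, and $i(f)=\infty$ by Proposition \ref{SpecialisationRespects}. Suppose that $\fa_f\ne0$, so that $c(f)$ is finite. With $n=(\fo_2:A_2)$ we have $n\fa\subseteq\fa_f\subseteq\fa$ and $(\fa:n\fa)=(\fo_2:n\fo_2)$. So $c(f)$ and $(\fo_2:\fa)$ agree up to bounded factors. By Lemma \ref{IndexIsGoursat} it remains to compare $(K_2:N)$ with $(\fo_2:\fa)^3$.

Let $v_\fp$ be the exponent of $\fp$ in $\fa$, and choose $\nu$ so that Proposition \ref{BadPrimes} holds for all $p\mid M$. Consider the following subgroups of $U_2$:
\begin{align*}
N_-&=\prod_{p\mid M}\exp(p^\nu\fa V_{2,p})\times\prod_{\fp\nmid M}G_\fp(v_\fp),\\
N_+&=\prod_{p\mid M}\exp\bigl((M\fo_2\cap p^{-\nu}\fa)V_{2,p}\bigr)\times\prod_{\fp\nmid M}G_\fp(v_\fp).
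\end{align*}
If $\fp$ has norm $q$ and $v\ge1$, then $(G_\fp:G_\fp(v))=q^{3v}(1-q^{-2})$. Any product of the factors $1-q^{-2}$ over distinct primes lies between $\zeta_{k_2}(2)^{-1}$ and $1$. Together with \eqref{CubeIndex} this shows that $(K_2:N_-)$ and $(K_2:N_+)$ both agree with $(\fo_2:\fa)^3$ up to bounded factors.

The closed group $N$ contains $N_-$ by Propositions \ref{GoodPrimes}(i) and \ref{BadPrimes}(i). This is the upper bound.

For the lower bound, let $D^*$ be the intersection of the kernels of all continuous characters $D^\circ\to\{\pm1\}$. The group $D^\circ$ has bounded index in $D$, so it has boundedly many topological generators. Hence $(D:D^*)$ is bounded, and $N^*=\{g\mid(1,g)\in D^*\}$ has bounded index in $N$. By Propositions \ref{GoodPrimes}(ii) and \ref{BadPrimes}(ii), $N^*\subseteq N_+$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{C(ii)}]
Suppose that $f$ is not a Galois conjugation. By Lemmas \ref{SmallElement} and \ref{SmallPrime}(i), with $d=0$, there are $0\ne b\in\fa_f$ and a nonzero integer $\beta\in bT_2$ with $|\beta|\le2^{O(|f|)}$. Since $\beta/b\in T_2\cap k_2\subseteq\fo_2$, we have $\beta\in\fa$. Hence $(\fo_2:\fa)\le|\beta|^{[k_2:\Q]}$, and Theorem B gives $i(f)\le2^{O(|f|)}$.
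\end{proof}

\begin{proof}[Proof of Theorem \textup{A}]
(i) By Theorem C(i) and Proposition \ref{SpecialisationRespects}, $f$ and $f^{-1}$ respect all congruence subgroups if and only if both are specialisations. This says that $f$ is a Galois conjugation.

(ii) A finitely generated group has only finitely many subgroups of each finite index. So $i(f)=\infty$, and Theorem B applies.

(iii) This amounts to \cite[Theorem 3]{SW}, see \cite[Remark 10.1]{Kuc}; we give the short argument. Replacing $f$ by $f^{-1}$ if necessary, we find a torsion-free subgroup $\Gamma\subseteq\Gamma_1$ of finite index with a modular embedding. Let $\sigma\colon k_1\to k_2\subset\R$ be the embedding attached to $f$. By Lemma \ref{Characters}, $i_\sigma(\Gamma)$ is conjugate in $\PGL(2,\R)$ to the lattice $f(\Gamma)$. In particular it is unbounded, so one coordinate of the modular embedding is a holomorphic map $\Phi\colon\fH\to\fH$ equivariant for $i_\sigma$.

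The map $\Phi$ induces a nonconstant holomorphic map $\Gamma\backslash\fH\to i_\sigma(\Gamma)\backslash\fH$. This extends to the compactifications, so it omits only finitely many points. The two surfaces have isomorphic fundamental groups and hence equal areas. Therefore $\Phi$ cannot contract the hyperbolic metric strictly at every point, and by the Schwarz--Pick lemma it is a M\"obius transformation. So $\sigma$ fixes the squared traces of $\Gamma$. These generate $k_1$, so $f$ preserves all squared traces. Lemma \ref{Characters} finishes the proof.
\end{proof}

\section{Examples}\label{SecExamples}

\noindent The next two propositions prove the last sentence of Theorem C.

\begin{Proposition}
Let $\Gamma$ be the principal congruence subgroup of level $3$ in $\PSL(2,\Z)$. For every integer $n\ge1$ there is an automorphism $f$ of $\Gamma$ with $|f|=O(n)$ which respects all congruence subgroups of index at most $n$ and is not a specialisation.
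\end{Proposition}
\begin{proof}
The group $\Gamma$ has index $12$ in $\PSL(2,\Z)$ and is free on three generators $s_1,s_2,s_3$. Put $\ell=\operatorname{lcm}(1,\ldots,12n)\le2^{O(n)}$. A congruence subgroup $\Delta$ of index at most $n$ in $\Gamma$ has cusp widths at most $12n$. By Wohlfahrt's theorem \cite{Woh} it contains the kernel of $\PSL(2,\Z)\to\PSL(2,\Z/\ell)$. This kernel has index at most $\ell^3$, so by the pigeonhole principle it contains a nontrivial word $w$ in $s_2,s_3$ of length $O(n)$.

Let $f$ map $s_1$ to $s_1w$ and fix $s_2,s_3$. It is the identity modulo $\ell$, so $f^{-1}(\Delta)=\Delta$ for all $\Delta$ as above. If $f$ were a specialisation, it would be a conjugation, because $A=\Z$. A conjugation fixing $s_2$ and $s_3$ is trivial, and $f$ is not.
\end{proof}

\begin{Proposition}
Let $\Gamma\subset\PSL(2,\R)$ be a torsion-free lattice with algebraic traces such that $\Gamma\backslash\fH$ is not a thrice-punctured sphere. Then there are $\varepsilon>0$ and infinitely many automorphisms $f$ of $\Gamma$ with $\exp(\varepsilon|f|)\le i(f)<\infty$.
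\end{Proposition}
\begin{proof}
The surface contains a simple closed geodesic. It splits $\Gamma$ as an amalgam or an HNN extension over the group generated by a hyperbolic element $\eta$. The corresponding Dehn twist $\tau$ conjugates one factor by $\eta$, or multiplies the stable letter by $\eta$. Put $f_n=\tau^{2n}$ for $n\ge1$, so that $|f_n|=O(n)$. The twist has infinite order in $\operatorname{Out}\Gamma$. The Galois conjugations form a finite subgroup of $\operatorname{Out}\Gamma$, because $k$ has finitely many automorphisms and $\Gamma$ has finite index in its normaliser in $\PGL(2,\R)$. So $i(f_n)<\infty$.

Let $g$ be the square of a lift of $\eta$, with eigenvalues $\lambda^{\pm1}$, and put
$$u_n=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}\in\Z[\tr g]\subseteq A .$$
Then $g^{\pm n}=u_ng^{\pm1}-u_{n-1}$, and taking determinants gives $u_{n-1}^2\equiv1\bmod u_n$. A lift of $f_n(\gamma)$ is obtained by inserting factors $g^{\pm n}$ into a word for a lift of $\gamma$. Hence $\tr^2f_n(\gamma)-\tr^2\gamma$ lies in $u_nT\cap k\subseteq u_n\fo$, and $\fa_{f_n}\subseteq u_n\fo$.

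By the product formula, $(\fo:u_n\fo)=\prod_v|u_n|_v$, where $v$ runs over the archimedean places and the places in $S$. Extend each of these absolute values to $k(\lambda)$. If $|\lambda|_v\ne1$, then $|u_n|_v$ grows exponentially, and this happens at the identity embedding. At the remaining places $\lambda$ lies in a compact group. So for infinitely many $n$ the power $\lambda^{n-1}$ is close to $1$ at all of them, and then $|u_n|_v\ge\frac12$ there. Along these $n$ the number $c(f_n)$ grows exponentially, and by Theorem B so does $i(f_n)$.
\end{proof}

\begin{Example}
In \cite[section 9]{Kuc} Kucharczyk considers two arithmetic groups $\Gamma_j'=\langle\alpha_j,\beta_j\rangle$ of signature $(1;2)$ and the isomorphism $f$ matching their generators. With $\Gamma_j=(\Gamma_j')^{(2)}$, he shows that $f(\Gamma_1(p))$ is a congruence subgroup of $\Gamma_2$ for only finitely many primes $p$. We show that this happens for no $p\ge7$.

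Let $x,y,z$ be the traces of lifts of $\alpha_j$, $\beta_j$ and of their product. Every squared trace is a universal integer polynomial in $x^2,y^2,z^2,xyz$. These four numbers are $5,12,15,30$ for $\Gamma_1'$ and $8,6,12,24$ for $\Gamma_2'$. Hence $c(f)=3$.

Let $p\ge7$ and let $\pi$ be an $\Fbar_p$-point of $\Gamma_1'$. The image of $\bar\pi$ is irreducible, since the commutator of the generators has trace $0$. It is not dihedral, since neither generator has trace $0$. In $\mathrm{A}_4$, $\mathrm{S}_4$ and $\mathrm{A}_5$ the squared traces are $0,1,2,4$ or roots of $t^2-3t+1$. The value $5$ is among them only for $p=11$, and then $\bar\pi(\alpha_1\beta_1)$ has order $11$. So $\bar\pi$ is large.

It follows that $\pi$ maps the order $\Z[\tG_1]$ onto a copy of $\Mat(2,\F_p)$. This order is thus maximal at $p$, and $\bar\pi$ kills $\Gamma_1(p)$. If $f(\Gamma_1(p))$ were a congruence subgroup of $\Gamma_2$, it would contain some $\Gamma_2\cap\Gamma_2'(\fn)$. Then $\bar\pi\circ f^{-1}$ would map $\Gamma_2'(\fn)$ to an abelian group. Proposition \ref{LargeQuotients} would give $8\equiv5\bmod p$, a contradiction.
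\end{Example}

\section{Concluding Remarks}\label{SecRemarks}

\begin{Remark}
That nontrivial Galois conjugations between semi-arithmetic lattices exist is pointed out in \cite[Remark 10.1]{Kuc}. Here is a simple family. For $t>0$, the numbers $x=y=t+2/t$ and $z=t^2+2$ exceed $2$ and satisfy $x^2+y^2+z^2=xyz$. They are therefore the Fricke coordinates of a marked lattice $\Pi_t$ uniformising a once-punctured torus, see \cite{Gol}. Its squared traces are universal elements of $\Z[t^2,t^{-2}]$, and they generate the field $\Q(t^2)$. Let $f_{s,t}\colon\Pi_s\to\Pi_t$ match the markings. If $s$ is a totally real unit and $t\ne s$ is the absolute value of one of its conjugates, then both groups are semi-arithmetic, and $f_{s,t}$ is a Galois conjugation that changes squared traces. So the modular embedding cannot be omitted for both groups in Theorem A(iii).
\end{Remark}

\begin{Remark}
If $s$ is transcendental, then $f_{s,1}$ is a specialisation onto the arithmetic lattice $\Pi_1$. It respects all congruence subgroups of $\Pi_1$, but it is not a Galois conjugation. Thus Theorem A(i) needs the condition on both $f$ and $f^{-1}$. The same example and its inverse show that Theorems A(ii) and C(ii) need algebraic traces for both groups.
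\end{Remark}

\end{document}
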